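\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[Proper Conjugation in Dimension Four]{Proper Conjugation of Finitely Generated Kleinian Groups in Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ohshika and Potyagailo asked whether a finitely generated non-elementary discrete subgroup $G\subset\Isom^+(\HH^d)$, $d\ge4$, can be conjugate to a proper subgroup of itself. This is impossible for $d\le3$, and Ray recently found an example in an unspecified dimension. We show that examples exist for $d=4$, and hence for every $d\ge4$. They can be chosen in either of two ways:
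\begin{itemize}
\item $G$ is a free product of closed surface groups and infinite cyclic groups, and the conjugation takes place in a convex cocompact subgroup of a cocompact arithmetic lattice.
\item $G$ is free, and the conjugation takes place in a non-uniform arithmetic lattice.
\end{itemize}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

J{\o}rgensen--Marden--Pommerenke~\cite{JMP} constructed an infinitely generated Fuchsian group which is conjugate to a proper subgroup of itself. In general, a discrete subgroup $G\subset\Isom^+(\HH^d)$ is said to admit a \emph{proper conjugation} if
\[
tGt^{-1}\subsetneq G\quad\text{for some } t\in\Isom^+(\HH^d).
\]
For torsion-free $G$, this gives a non-trivial locally isometric covering of $\HH^d/G$ by itself. Several finiteness conditions on a non-elementary group $G$ are known to exclude proper conjugation:

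\begin{enumerate}
\item Wang--Zhou~\cite{WZ} excluded it for geometrically finite groups of the second kind in dimension $3$.
\item Ohshika--Potyagailo~\cite{OP} excluded it for geometrically finite groups in every dimension, and for topologically tame groups in dimension $3$. By the tameness theorem of Agol~\cite{Agol} and Calegari--Gabai~\cite{CG}, this covers all finitely generated groups when $d\le3$.
\item Matsuzaki--Yabuki~\cite{MY} used Patterson--Sullivan measures to exclude it for groups of divergence type.
\end{enumerate}

Ohshika and Potyagailo asked whether finite generation suffices in higher dimensions. The question also appears in Kapovich's survey~\cite[Question~12.11]{Kap}.

\begin{question}[{Ohshika--Potyagailo~\cite[Question~1.2]{OP}}]\label{q:OP}
Let $d\ge4$, and let $G\subset\Isom^+(\HH^d)$ be finitely generated, discrete and non-elementary. If $t\in\Isom^+(\HH^d)$ and $tGt^{-1}\subset G$, must $tGt^{-1}=G$?
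\end{question}

The first counterexample is due to Ray~\cite[Theorem~1.5]{Ray}. He realizes a variant of the Baker--Riley group~\cite{BR} as the fundamental group of a large octagonal complex, and applies an embedding theorem of Desgroseilliers--Haglund~\cite{DH}. The outcome is a finitely generated free group with a proper conjugation inside a convex cocompact subgroup of $\Isom(\HH^d)$, for some $d$ supplied by that theorem.

In this paper, we answer Question~\ref{q:OP} in every dimension. The examples moreover lie in lattices.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
For every $d\ge4$, there exist a torsion-free arithmetic lattice $\Delta\subset\Isom^+(\HH^d)$, a finitely presented non-elementary subgroup $G\subset\Delta$, and $t\in\Delta$ such that $tGt^{-1}$ is a subgroup of infinite index in $G$. Either of the following can be arranged:
\begin{enumerate}
\item $\Delta$ is cocompact, $G$ and $t$ lie in a convex cocompact subgroup of $\Delta$ of infinite covolume, and $G$ is a free product of closed surface groups and infinite cyclic groups.
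\item $\Delta$ is non-uniform, and $G$ is free.
\end{enumerate}
\end{theorem}

Together with the results above, this determines the dimensions in which the phenomenon occurs.

\begin{corollary}
There is a finitely generated non-elementary discrete subgroup of $\Isom^+(\HH^d)$ with a proper conjugation if and only if $d\ge4$.
\end{corollary}

The groups $t^{-j}Gt^{j}$, $j\ge0$, increase strictly. So we also obtain:

\begin{corollary}
The fundamental group of some closed hyperbolic $4$-manifold contains an infinite strictly ascending chain of mutually conjugate finitely presented subgroups. The fundamental group of some finite-volume hyperbolic $4$-manifold contains such a chain of free groups.
\end{corollary}

\begin{remark}
Ray's group is both free and purely loxodromic. Theorem~\ref{thm:intro} gives each of these properties in dimension $4$, but not the two together.
\end{remark}

The construction rests on the pair of free groups
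\begin{equation}\label{eq:pair}
Q=\langle u,b\rangle\ \supset\ E=\langle u,\,bub^2\rangle .
\end{equation}
Suppose that $E$ also lies in a group $H'=N\rtimes\langle u\rangle$, where $N$ is finitely generated and $y=u^{-1}bub^2\in N$. In the amalgam $Q*_EH'$ we then have $u^{-1}bu=yb^{-2}$, so conjugation by $u^{-1}$ sends $N*\langle b\rangle$ onto $N*\langle b^2\rangle$. We realize this amalgam in $\HH^4$. The group $Q$ is commensurable with a group generated by four reflections, the group $H'$ is a fibered lattice in a hyperplane, and $E$ is Fuchsian. The homomorphism defining the initial fibration vanishes on $E$, because $E$ lies in a group generated by two rotations of order three. A small perturbation in a finite cover then has the required restriction to $E$.

Amalgams of fibered $3$-manifold groups along Fuchsian subgroups have long been a source of examples in $\HH^4$; see Kapovich--Potyagailo~\cite{KP}, Bowditch--Mess~\cite{BM}, Kapovich--Potyagailo--Vinberg~\cite{KPV} and Sun~\cite{Sun}. What we add is the one-sided piece~\eqref{eq:pair}. It comes from a pair of pants on the boundary of a genus two handlebody, and related asymmetries of sutured handlebodies were observed by Friedl--Juh\'asz--Rasmussen~\cite{FJR}. The fibration we use is due to Thurston (see Sullivan~\cite{Sul}).

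\section{Notation and Conventions}

\subsection{Hyperbolic space}
We regard $\HH^d$ as a sheet of the hyperboloid $\langle x,x\rangle=-1$ in a real quadratic space of signature $(d,1)$, and write $\operatorname{dist}$ for its metric. For a non-isotropic vector $e$, let
\[
\rho_e(x)=x-2\frac{\langle x,e\rangle}{\langle e,e\rangle}e .
\]
If $e,e'$ are unit spacelike vectors with $\langle e,e'\rangle\le-\cosh\ell<-1$, then the hyperplanes $e^\perp$ and $e'^\perp$ are at distance at least $\ell$. If in addition some point of $\HH^d$ pairs negatively with both vectors, then the half-spaces $\{\langle\cdot,e\rangle\ge0\}$ and $\{\langle\cdot,e'\rangle\ge0\}$ are at distance at least $\ell$.

A finitely generated discrete group is \emph{convex cocompact} if its orbit map is a quasi-isometric embedding. Equivalently, it is geometrically finite and has no parabolic elements.

\subsection{Arithmetic lattices}\label{sub:arith}
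The two cases of Theorem~\ref{thm:intro} are treated simultaneously. Throughout,
\[
\lambda\in\{\varphi,1\},\qquad \varphi=\tfrac{1+\sqrt5}{2},\qquad k=\QQ(\lambda),\qquad \mathcal O=\ZZ[\lambda].
\]
The value $\lambda=\varphi$ gives case~(1), and $\lambda=1$ gives case~(2).

A quadratic space $V$ over $k$ is \emph{admissible} if it has signature $(d,1)$ and, when $k\neq\QQ$, its Galois conjugate is positive definite. For an $\mathcal O$-lattice $L\subset V$, the stabilizer of $L$ in $\Isom^+(\HH^d)$ is then an arithmetic lattice. It is cocompact when $k\ne\QQ$. The stabilizers of any two $\mathcal O$-lattices in $V$ are commensurable.

\subsection{Reflection groups}
We use the following standard facts.

\begin{theorem}[{Vinberg~\cite{Vin}; see also \cite[Section~4.2]{BB}}]\label{thm:vinberg}
Let $e_i$ be linearly independent unit spacelike vectors whose span has signature $(n,1)$. Suppose that for $i\ne j$, either $\langle e_i,e_j\rangle=-\cos(\pi/m_{ij})$ for an integer $m_{ij}\ge2$, or $\langle e_i,e_j\rangle\le-1$, in which case put $m_{ij}=\infty$. Write $\rho_i=\rho_{e_i}$.
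\begin{enumerate}
\item The $\rho_i$ generate a discrete group, which is the Coxeter group with labels $m_{ij}$. It has a fundamental polyhedron bounded by the hyperplanes $e_i^\perp$.
\item If $\rho_{i_1}\cdots\rho_{i_p}$ is a reduced word, then $\rho_{i_1}\cdots\rho_{i_{p-1}}e_{i_p}$ is a non-negative linear combination of the $e_i$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Agol--Long--Reid~\cite{ALR} and Long--Reid~\cite{LR}, after Scott~\cite{Scott}}]\label{thm:retract}
Let $W$ be the reflection group of a right-angled polyhedron of finite volume in $\HH^3$, and let $E_0\subset W$ be convex cocompact. Then some finite-index subgroup of $W$ contains $E_0$ and retracts onto it. In particular, $E_0$ is closed in the profinite topology of $W$.
\end{theorem}

\subsection{Finitely generated kernels}

\begin{theorem}[{Neumann~\cite{Neu}; see also Bieri--Neumann--Strebel~\cite{BNS}}]\label{thm:open}
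Let $K$ be a finitely generated group. The non-zero homomorphisms $K\to\QQ$ with finitely generated kernel form an open subset of $\operatorname{Hom}(K,\QQ)$.
\end{theorem}

\section{A Fibered Lattice with Torsion}

In this section we describe a fibered lattice $H\subset\Isom^+(\HH^3)$ and find in it two rotations of order three with coplanar axes. We then explain how to prescribe a virtual fibration on a subgroup of the fiber group.

\subsection{The lattice and its fibration}
Equip $k^4$ with the admissible form
\[
\langle x,y\rangle_0=x_1y_1+x_2y_2+x_3y_3-\lambda x_4y_4,
\]
and consider its isometries
\[
\omega(x)=(x_3,x_1,x_2,x_4),\qquad \iota(x)=(-x_1,-x_2,-x_3,x_4).
\]
Let $P\subset\HH^3$ be the polyhedron defined by $\langle x,n\rangle_0\le0$, where $n$ runs over the twelve vectors $\omega^j(0,\pm1,\pm\lambda,1)$. For $\lambda=\varphi$ it is the compact right-angled dodecahedron. For $\lambda=1$ it is the right-angled rhombic dodecahedron, which has finite volume and six ideal vertices. Let $W$ be its reflection group. Since
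\[
\langle n,n\rangle_0=\lambda^2-\lambda+1\in\{1,2\},
\]
the group $W$ preserves $\mathcal O^4$. Both $\omega$ and $\iota$ preserve $P$ and $\mathcal O^4$.

We match the twelve faces of $P$, in pairs, with the faces of the cube $[-\frac12,\frac12]^3$. For each sign $\epsilon$, the two faces with normals $(0,\pm1,\epsilon\lambda,1)$ are matched with the face $x_3=\epsilon/2$. The others are matched by applying $\omega$. For $\lambda=\varphi$, this identifies $P$ combinatorially with a cube in which each face is bisected by a segment. The six segments are disjoint, and each is parallel to a coordinate axis. For $\lambda=1$, the same description holds with the segments removed.

Send the reflection in a face of $P$ to the Euclidean reflection in the matching face of the cube. Adjacent faces of $P$ are never matched with opposite faces of the cube, so this respects the relations of $W$. Letting $\omega$ and $\iota$ act on $\RR^3$ through the first three coordinates, we obtain a homomorphism
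\[
\theta:W\rtimes\langle\omega,\iota\rangle\to\Isom(\RR^3).
\]
Define
\[
H=\{h\in W\rtimes\langle\omega\rangle\mid\text{the linear part of }\theta(h)\text{ is a power of }\theta(\omega)\}.
\]
This is a lattice in $\Isom^+(\HH^3)$, cocompact exactly when $\lambda=\varphi$. Let $\chi_0(h)$ be the sum of the coordinates of $\theta(h)(0)$. Since $\theta(\omega)$ preserves the sum of the coordinates, $\chi_0:H\to\ZZ$ is a non-zero homomorphism.

\begin{lemma}[{Thurston; see \cite{Sul}}]\label{lem:fibration}
The kernel of $\chi_0$ is finitely generated.
\end{lemma}

\begin{proof}
The group $H_0=H\cap W$ has index $3$ in $H$. It is the preimage in $W$ of the translation group $(2\ZZ)^3$. The orbifold $\HH^3/H_0$ is assembled from eight copies of $P$ in the same way as the torus $\RR^3/(2\ZZ)^3$ is assembled from eight cubes. In the torus, the bisecting segments join to form disjoint closed geodesics parallel to the coordinate axes. Thus $\HH^3/H_0$ is this torus, with cone angle $\pi$ along these curves when $\lambda=\varphi$, and with these curves removed when $\lambda=1$.

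The map $x_1+x_2+x_3$ from the torus to $\RR/2\ZZ$ is a fibration whose fibers are transverse to the curves. It induces $\chi_0$ on $H_0$. Hence $H_0\cap\ker\chi_0$ is the orbifold fundamental group of a $2$-torus with finitely many cone points or punctures. It is finitely generated and has finite index in $\ker\chi_0$.
\end{proof}

\subsection{Two coplanar rotations}
Put $\tau=\lambda^2+\lambda+1$. This number is totally positive, so
\[
\langle x,y\rangle=\frac{1}{2\tau}\langle x,y\rangle_0
\]
is again an admissible form. We use it from now on. Set
\begin{equation}\label{eq:c}
c=\frac{\varphi^6}{2}\quad\text{if }\lambda=\varphi,\qquad c=\frac{25}{2}\quad\text{if }\lambda=1 .
\end{equation}

\begin{lemma}\label{lem:rotations}
There are unit vectors $e_0,e_1,e_2\in k^4$ such that
\[
\langle e_0,e_1\rangle=\langle e_0,e_2\rangle=-\tfrac12,\qquad\langle e_1,e_2\rangle=-c,
\]
and such that $\rho_{e_0}\rho_{e_1}$ and $\rho_{e_0}\rho_{e_2}$ belong to $H$.
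\end{lemma}

\begin{proof}
Let $z=(0,0,0,1)$ and $n=(0,-1,\lambda,1)$. Then
\[
z':=\rho_nz=z+\mu n,\qquad\mu=\frac{2\lambda}{\lambda^2-\lambda+1},\qquad\langle z',z'\rangle_0=-\lambda .
\]
Since $\iota=-\rho_z$, we have $\iota':=\rho_n\iota\rho_n=-\rho_{z'}$. The element $\iota'$ normalizes the index two subgroup $W\rtimes\langle\omega\rangle$, and $\theta(\iota')$ has linear part $-\mathrm{id}$. So $\iota'$ normalizes $H$, and therefore so does $\rho_{z'}$.

Define
\[
e_0=(\lambda+1,-\lambda,-1,0),\qquad e_1=\omega e_0,\qquad e_2=\rho_{z'}\omega^{-1}e_0 .
\]
For $\langle-,-\rangle_0$, the three vectors $\omega^je_0$ have square $2\tau$ and pairwise products $-\tau$. Moreover,
\[
\langle e_0,z'\rangle_0=0,\qquad\langle\omega^{\pm1}e_0,z'\rangle_0=\mp\mu\tau .
\]
In particular $\rho_{z'}$ fixes $e_0$. So the $e_i$ are unit vectors with $\langle e_0,e_1\rangle=\langle e_0,e_2\rangle=-\frac12$, and
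\[
\langle e_1,e_2\rangle=\frac1{2\tau}\Big(-\tau-\frac{2\mu^2\tau^2}{\lambda}\Big)=-\frac12-\frac{\mu^2\tau}{\lambda}.
\]
For $\lambda=\varphi$ we have $\mu=\varphi$, $\tau=2\varphi^2$ and $1+4\varphi^3=\varphi^6$. For $\lambda=1$ we have $\mu=2$ and $\tau=3$. In both cases $\langle e_1,e_2\rangle=-c$.

Each product $\rho_{e_0}\rho_{\omega^{\pm1}e_0}$ is a rotation of order three on the plane
\[
x_1+x_2+x_3=x_4=0,
\]
and is the identity on its orthogonal complement. It is therefore a power of $\omega$. Hence $\rho_{e_0}\rho_{e_1}\in\langle\omega\rangle\subset H$ and $\rho_{e_0}\rho_{e_2}\in\rho_{z'}\langle\omega\rangle\rho_{z'}\subset H$.
\end{proof}

\subsection{Prescribing a virtual fibration}

\begin{proposition}\label{prop:extension}
Let $E\subset\ker\chi_0$ be a convex cocompact subgroup of $H$.
\begin{enumerate}
\item $E$ is an intersection of finite-index subgroups of $H$.
\item Let $\chi:E\to\ZZ$ be a homomorphism, and let $H_1\subset H$ be a finite-index subgroup containing $E$. Then there exist a finite-index subgroup $H'\subset H_1$ containing $E$, and a homomorphism $\psi:H'\to\ZZ$ with finitely generated kernel, such that $\psi|_E=\chi$.
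\end{enumerate}
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:retract} to $E_0=E\cap W$, which has finite index in $E$. Let $p:W_0\to E_0$ be the resulting retraction.

\textbf{Proof of (1):} The group $E_0$ is profinitely closed in $W$, hence in $H\cap W$, and hence in $H$. So is $E$, which is a finite union of cosets of $E_0$.

\textbf{Proof of (2):} Choose a normal subgroup $K$ of finite index in $H$ with $K\subset W_0\cap H_1$. For $e\in E$, the homomorphism
\[
K\to\ZZ,\qquad g\mapsto\chi\big(p(ege^{-1})\big),
\]
depends only on the class of $e$ in the finite group $E/(E\cap K)$. It agrees with $\chi$ on $E\cap K$. The average $\eta:K\to\QQ$ of these homomorphisms is invariant under conjugation by $E$, and it still agrees with $\chi$ on $E\cap K$. Therefore
\[
\eta(eg):=\chi(e)+\eta(g),\qquad e\in E,\ g\in K,
\]
is a well-defined homomorphism $EK\to\QQ$ extending $\chi$.

By Lemma~\ref{lem:fibration}, the restriction of $\chi_0$ to $EK$ is non-zero and has finitely generated kernel. By Theorem~\ref{thm:open}, the same holds for $\psi=j\chi_0+\eta$ when the integer $j$ is large. Since $\chi_0$ vanishes on $E$, we have $\psi|_E=\chi$. Finally, $\psi(EK)$ is a finitely generated subgroup of $\QQ$, so $H'=\psi^{-1}(\ZZ)$ has finite index in $EK$. It contains both $E$ and $\ker\psi$.
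\end{proof}

\section{The Pair of Free Groups}

In this section we realize the pair~\eqref{eq:pair} in $\HH^4$. With $c$ as in~\eqref{eq:c}, put
\[
\beta=\frac{4c+1}{4c-2}>1,\qquad\delta=(1+c)(1+\beta)=\frac{(1+c)(8c-1)}{4c-2}.
\]
Let $V=k^4\oplus k\nu$ be the orthogonal sum in which $\langle\nu,\nu\rangle=\delta$. When $\lambda=\varphi$, the Galois conjugate of $c$ is $\varphi^{-6}/2\in(0,\frac18)$, so the conjugate of $\delta$ is positive. Thus $V$ is admissible of signature $(4,1)$.

We identify $\HH^3$ with the hyperplane $B=\nu^\perp\subset\HH^4$, and extend $H$ to $V$ by letting it fix $\nu$.

\begin{proposition}\label{prop:pair}
There is a free group $Q\subset\Isom^+(\HH^4)$ with basis $u,b$ such that, for $E=\langle u,bub^2\rangle$:
\begin{enumerate}
\item $Q$ preserves an $\mathcal O$-lattice $L\subset V$.
\item $Q$ and $E$ are convex cocompact.
\item $E\subset\ker\chi_0\subset H$.
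\item $\operatorname{dist}(B,qB)\ge\arccosh\beta>0$ for every $q\in Q\setminus E$.
\end{enumerate}
\end{proposition}

We first add a fourth reflection to the three given by Lemma~\ref{lem:rotations}, so that the configuration acquires a symmetry of order three. We then estimate the distances between translates of $B$, and finally identify $Q$ and $E$ as subgroups of finite index.

\subsection{Four reflections}
Define
\begin{equation}\label{eq:e3}
e_3=\big(\beta-\tfrac12\big)e_0+\beta(e_1+e_2)-\nu .
\end{equation}
Using $\beta(c-\frac12)=c+\frac14$, we compute
\begin{gather*}
\langle e_3,e_0\rangle=-\tfrac12,\qquad
\langle e_3,e_1\rangle=\langle e_3,e_2\rangle=\tfrac14-\beta\big(c-\tfrac12\big)=-c,\\
\langle e_3,\nu\rangle=-\delta,\qquad
\langle e_3,e_3\rangle=\tfrac14-\tfrac\beta2-2c\beta+\delta=1 .
\end{gather*}
So the $e_i$ are unit vectors with
\begin{equation}\label{eq:gram}
\langle e_0,e_i\rangle=-\tfrac12,\qquad\langle e_i,e_j\rangle=-c\qquad\text{for distinct } i,j\in\{1,2,3\}.
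\end{equation}
Their Gram determinant is $(1+c)^2(\frac14-2c)<0$. They are therefore linearly independent and span a subspace of signature $(3,1)$. Let $f\in V$ span its orthogonal complement.

By~\eqref{eq:gram}, there is an isometry $r$ of $V$ which fixes $e_0$ and $f$ and sends $e_1\mapsto e_2\mapsto e_3\mapsto e_1$. It has order three, so it lies in $\Isom^+(\HH^4)$. Write $\rho_i=\rho_{e_i}$, and let
\[
\Lambda=\langle\rho_0,\rho_1,\rho_2,\rho_3\rangle,\qquad\Lambda'=\langle\rho_0,\rho_1,\rho_2\rangle .
\]
By Theorem~\ref{thm:vinberg}, the defining relations of $\Lambda$ are $\rho_i^2=1$ for all $i$, and $(\rho_0\rho_i)^3=1$ for $i=1,2,3$. The non-trivial element $r$ normalizes $\Lambda$ and preserves its fundamental polyhedron. Hence $\langle\Lambda,r\rangle=\Lambda\rtimes\langle r\rangle$.

\begin{lemma}\label{lem:separation}
If $g\in(\Lambda\rtimes\langle r\rangle)\setminus\Lambda'$, then $\langle g\nu,\nu\rangle\le-\beta\langle\nu,\nu\rangle$.
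\end{lemma}

\begin{proof}
Write $g=wr^j$ with $j\in\{0,1,2\}$, where $w=\rho_{i_p}\cdots\rho_{i_1}$ is a reduced word. Put $\nu_0=r^j\nu$ and $\nu_l=\rho_{i_l}\nu_{l-1}$. We have $\langle\nu_0,e_i\rangle\le0$ for all $i$. By Theorem~\ref{thm:vinberg}~(2),
\[
\langle\nu_{l-1},e_{i_l}\rangle=\langle\nu_0,\rho_{i_1}\cdots\rho_{i_{l-1}}e_{i_l}\rangle\le0 ,
\]
so $\nu_l-\nu_{l-1}$ is a non-negative multiple of $e_{i_l}$. Hence $g\nu=\nu_0+\sum_ia_ie_i$ with all $a_i\ge0$, and
\[
\langle g\nu,\nu\rangle=\langle r^j\nu,\nu\rangle-a_3\delta .
\]

Suppose that $j\ne0$. By~\eqref{eq:e3}, the vector $r^j\nu$ is a linear combination of the $e_i$ in which $e_3$ has coefficient $\beta$. Thus $\langle r^j\nu,\nu\rangle=-\beta\delta$, and the claim follows.

Suppose that $j=0$. Then $\rho_3$ occurs in $w$. Since $\Lambda'$ fixes $\nu$, the first application of $\rho_3$ adds $2\delta e_3$. So $a_3\ge2\delta$ and
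\[
\langle g\nu,\nu\rangle\le-(2\delta-1)\delta\le-\beta\delta ,
\]
because $\delta>1+\beta$.
\end{proof}

\subsection{Passing to free subgroups}
We use the following instance of the Reidemeister--Schreier method. Consider the homomorphism
\[
\langle x,s\mid x^3,s^3\rangle\to\ZZ/3,\qquad x,s\mapsto1 .
\]
Its kernel has generators $a_i=s^i(xs^{-1})s^{-i}$ for $i=0,1,2$, and the single relation $a_0a_1a_2=1$. It is therefore free on $a_0,a_1$.

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
Put $s_i=\rho_0\rho_i$ and $s=s_1$. The orientation-preserving subgroup $\Lambda^+$ of $\Lambda$ is the free product of the three groups $\langle s_i\rangle\cong\ZZ/3$. The element $r$ permutes the $s_i$ cyclically. Therefore
\[
\widehat Q:=\Lambda^+\rtimes\langle r\rangle=\langle r\rangle*\langle s\rangle,\qquad
\widehat E:=\widehat Q\cap\Lambda'=\langle s_2\rangle*\langle s\rangle ,
\]
where $s_2=rsr^{-1}$. Let $Q$ be the kernel of the homomorphism $\widehat Q\to\ZZ/3$ sending $r$ and $s$ to $1$. Let $E=Q\cap\widehat E=Q\cap\Lambda'$.

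The group $Q$ is free on $a=rs^{-1}$ and $b=sas^{-1}$, and $sbs^{-1}=(ab)^{-1}$. Likewise, $E$ is free on $u=s_2s^{-1}$ and $sus^{-1}$. Since $r=as$, we have
\[
u=asa^{-1}s^{-1}=ab^{-1},\qquad sus^{-1}=b\cdot ab=bub^2 .
\]
Thus $u,b$ is a basis of $Q$, and $u,bub^2$ is a basis of $E$.

\textbf{Proof of (1):} Let $L$ be the $\mathcal O$-span of $e_0,e_1,e_2,e_3,f$. It is preserved by $r$. It is preserved by each $\rho_i$, because $2\langle e_i,e_j\rangle\in\mathcal O$ by~\eqref{eq:c} and~\eqref{eq:gram}.

\textbf{Proof of (2):} The fundamental polyhedra of $\Lambda$ and $\Lambda'$ are finite-sided, so these reflection groups are geometrically finite. Since $c>1$, the hyperplanes $e_1^\perp,e_2^\perp,e_3^\perp$ have disjoint closures in $\HH^4\cup\partial\HH^4$. Hence the reflections in the sides through any ideal point of either polyhedron generate a finite group, and there are no cusps. So $\Lambda$ and $\Lambda'$ are convex cocompact. The groups $Q$ and $E$ are commensurable with them.

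\textbf{Proof of (3):} By Lemma~\ref{lem:rotations}, $s_1,s_2\in H$. They have finite order, so $\chi_0$ vanishes on $\widehat E\supset E$.

\textbf{Proof of (4):} An element of $Q\setminus E$ does not lie in $\Lambda'$, so Lemma~\ref{lem:separation} applies.
\end{proof}

\section{The Combination}

In this section we prove the following combination result. It is of the same kind as those of Gitik~\cite{Git} and Baker--Cooper~\cite{BC}. We give the proof because it matters here that $Q$ is not replaced by a subgroup of finite index.

\begin{proposition}\label{prop:combination}
Let $B\subset\HH^d$ be a hyperplane, let $o\in B$, and let $Q\subset\Isom(\HH^d)$ be convex cocompact. Suppose that a subgroup $E\subset Q$ preserves $B$, and that for some $\varepsilon>0$,
\[
\operatorname{dist}(B,qB)\ge\varepsilon\quad\text{for all }q\in Q\setminus E .
\]
Then there exists $T>0$ with the following property. Let $H'\supset E$ be a group of isometries preserving $B$ such that
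\begin{equation}\label{eq:deep}
\operatorname{dist}(Eo,hEo)>T\quad\text{for all }h\in H'\setminus E .
\end{equation}
Then the natural map $Q*_EH'\to\Gamma:=\langle Q,H'\rangle$ is an isomorphism. If moreover $\Gamma$ is discrete and $H'$ acts cocompactly on $B$, then $\Gamma$ is convex cocompact.
\end{proposition}

\subsection{Broken geodesics}
Define $R>0$ by $\sinh R=\coth(\varepsilon/2)$.

\begin{lemma}\label{lem:broken}
Let $m\ge1$, and consider a path from $z$ to $z'$ made of consecutive geodesic segments $I_0,J_1,I_1,\dots,J_m,I_m$. Suppose that consecutive segments are orthogonal, that each $J_i$ has length at least $\varepsilon$, and that $I_i$ has length greater than $2R$ for $0<i<m$. The segments $I_0$ and $I_m$ may be points. If $\ell$ is the length of the path, then
\[
\operatorname{dist}(z,z')\ge\ell-2mR .
\]
\end{lemma}

\begin{proof}
Prolong $I_0$ backwards and $I_m$ forwards by length $R$. If one of them is a point, use any direction orthogonal to the adjacent segment. Call the new endpoints $\tilde z$ and $\tilde z'$.

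Let $J_i=[x,y]$ have length $d_i$. Let $\xi$ be the unit vector at $x$ pointing backwards along $I_{i-1}$, and let $\xi'$ be the unit vector at $y$ pointing forwards along $I_i$. In the ambient quadratic space, both are orthogonal to $x$ and to $y$. Consider the unit spacelike vectors
\[
n=(\sinh R)\,x+(\cosh R)\,\xi,\qquad n'=(\sinh R)\,y+(\cosh R)\,\xi' .
\]
The half-spaces $U_i=\{\langle\cdot,n\rangle\ge0\}$ and $U_i'=\{\langle\cdot,n'\rangle\ge0\}$ face away from $J_i$. Their boundaries cross $I_{i-1}$ and $I_i$ orthogonally, at distance $R$ from $x$ and from $y$ respectively. Since
\[
\sinh^2R\ge\coth^2\frac{d_i}{2}=\frac{\cosh d_i+1}{\cosh d_i-1},
\]
we have
\[
\langle n,n'\rangle\le-\sinh^2R\,\cosh d_i+\cosh^2R\le-\cosh d_i .
\]
The point $x$ pairs negatively with both $n$ and $n'$. So $\operatorname{dist}(U_i,U_i')\ge d_i$.

For $0<i<m$, the half-space $U_i'$ contains the complement of $U_{i+1}$, and their boundaries are at distance $\operatorname{length}(I_i)-2R$. The point $\tilde z$ lies in $U_1$ at distance $\operatorname{length}(I_0)$ from its boundary. The point $\tilde z'$ lies in $U_m'$ at distance $\operatorname{length}(I_m)$ from its boundary. The geodesic $[\tilde z,\tilde z']$ therefore crosses the $2m$ bounding hyperplanes in order, and has length at least $\ell-2(m-1)R$. Returning to $z$ and $z'$ costs at most $2R$.
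\end{proof}

\subsection{Proof of the combination result}

\begin{proof}[Proof of Proposition~\ref{prop:combination}]
For $q\in Q\setminus E$, let $[x_q,y_q]$ be the common perpendicular from $B$ to $qB$. Note that $y_q=qx_{q^{-1}}$. We first find $D>0$ such that for all such $q$,
\begin{equation}\label{eq:feet}
[x_q,y_q]\text{ lies within distance }D\text{ of }Qo,\qquad\operatorname{dist}(x_q,Eo)\le D .
\end{equation}

By Lemma~\ref{lem:broken} with $m=1$, the path through $o,x_q,y_q,qo$ has length at most $\operatorname{dist}(o,qo)+2R$. So it stays uniformly close to $[o,qo]$. By convex cocompactness, it stays within some uniform distance $D_0$ of $Qo$.

Choose $g\in Q$ with $\operatorname{dist}(x_q,go)\le D_0$. Then $g^{-1}B$ meets the ball of radius $D_0$ about $o$. Distinct $Q$-translates of $B$ are at distance at least $\varepsilon$, so only finitely many of them, say $g_1^{-1}B,\dots,g_p^{-1}B$, meet this ball. The stabilizer of $B$ in $Q$ is $E$, so $g\in Eg_j$ for some $j$. This proves~\eqref{eq:feet} with $D=D_0+\max_j\operatorname{dist}(o,g_jo)$.

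Put $T=2D+4R$, and let $H'$ satisfy~\eqref{eq:deep}. An element of $Q*_EH'$ outside $H'$ can be written as
\[
\gamma=h_0q_1h_1\cdots q_mh_m,
\]
where $m\ge1$, $q_i\in Q\setminus E$, $h_i\in H'$, and $h_i\notin E$ for $0<i<m$. Put $\gamma_0=1$ and $\gamma_i=\gamma_{i-1}h_{i-1}q_i$. The segment
\[
J_i=\gamma_{i-1}h_{i-1}[x_{q_i},y_{q_i}]
\]
is the common perpendicular from $\gamma_{i-1}B$ to $\gamma_iB$. Join these segments by geodesic segments $I_i\subset\gamma_iB$ to obtain a path from $o$ to $\gamma o$, and let $\ell$ be its length.

For $0<i<m$, the endpoints of $I_i$ are $\gamma_ix_{q_i^{-1}}$ and $\gamma_ih_ix_{q_{i+1}}$. By~\eqref{eq:feet} and~\eqref{eq:deep}, the length of $I_i$ exceeds $T-2D=4R$. In particular $\ell>4(m-1)R$, and Lemma~\ref{lem:broken} gives
\begin{equation}\label{eq:qi}
\operatorname{dist}(o,\gamma o)\ge\ell-2mR\ge\frac\ell2-2R .
\end{equation}
If $m\ge2$, the right side is positive. If $m=1$, then $\gamma B\ne B$. In either case $\gamma$ acts non-trivially, which proves the first assertion.

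Now suppose that $\Gamma$ is discrete and that $H'$ is cocompact on $B$. Then $\Gamma$ is finitely generated. The path above lies within a uniform distance $D'$ of $\Gamma o$: use~\eqref{eq:feet} for the $J_i$, and cocompactness for the $I_i$. For $\gamma\in H'$, use the path $[o,\gamma o]\subset B$ instead. Subdividing the path into pieces of length at most $1$ expresses $\gamma$ as a product of at most $\ell+1$ elements of the finite set
\[
\{g\in\Gamma\mid\operatorname{dist}(o,go)\le2D'+1\}.
\]
By~\eqref{eq:qi}, the word length of $\gamma$ is at most $2\operatorname{dist}(o,\gamma o)+4R+1$. So the orbit map is a quasi-isometric embedding.
\end{proof}

\section{Proper Conjugation}

We now prove Theorem~\ref{thm:intro} in the following form.

\begin{theorem}\label{thm:main}
Let $d\ge4$ and $\lambda\in\{\varphi,1\}$. There exist a torsion-free arithmetic lattice $\Delta\subset\Isom^+(\HH^d)$ defined over $k$, a finitely presented non-elementary subgroup $G\subset\Delta$, and $t\in\Delta$ such that $tGt^{-1}$ is a subgroup of infinite index in $G$. Moreover:
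\begin{enumerate}
\item If $\lambda=\varphi$, then $\Delta$ is cocompact, $G$ and $t$ lie in a convex cocompact subgroup of $\Delta$ of infinite covolume, and $G$ is a free product of closed surface groups and infinite cyclic groups.
\item If $\lambda=1$, then $\Delta$ is non-uniform and $G$ is free.
\end{enumerate}
\end{theorem}

We first form the amalgam inside an arithmetic lattice. Next we recognize it as an ascending HNN extension. Finally we remove the torsion.

\begin{proof}
\textbf{The amalgam.} Let $Q,E,u,b,L$ be as in Proposition~\ref{prop:pair}. Fix $o\in B$, and let $T$ be given by Proposition~\ref{prop:combination}.

The group $H$ preserves the lattice $\mathcal O^4\oplus\mathcal O\nu$. So the stabilizer of $L$ in $H$ has finite index, and it contains $E$. Since $H$ is discrete, the set
\[
\{h\in H\mid\operatorname{dist}(Eo,hEo)\le T\}
\]
is a finite union of double cosets $EhE$. By Proposition~\ref{prop:extension}~(1), some finite-index subgroup of $H$ contains $E$ and misses all the other double cosets in this union. Intersecting the two subgroups gives a finite-index subgroup $H_1\subset H$ which contains $E$, preserves $L$, and satisfies~\eqref{eq:deep}.

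Put $v=bub^2$. The group $E$ is free on $u,v$, so we may define $\chi:E\to\ZZ$ by $\chi(u)=\chi(v)=1$. Proposition~\ref{prop:extension}~(2) gives a finite-index subgroup $H'\subset H_1$ containing $E$, and an extension $\psi:H'\to\ZZ$ of $\chi$ whose kernel $N$ is finitely generated. Then
\[
H'=N\rtimes\langle u\rangle,\qquad y:=u^{-1}v\in N .
\]
The group $\Gamma=\langle Q,H'\rangle\subset\Isom^+(\HH^4)$ preserves $L$, so it is discrete. By Proposition~\ref{prop:combination}, $\Gamma=Q*_EH'$, and $\Gamma$ is convex cocompact when $\lambda=\varphi$.

\textbf{The ascending HNN extension.} Since $Q$ is free on $u,b$ and $E$ is free on $u,v$,
\[
\Gamma=\langle H',b\mid bub^2=v\rangle=\langle H',b\mid u^{-1}bu=yb^{-2}\rangle .
\]
Let $G_0$ be the abstract free product $N*\langle b\rangle$. Define an endomorphism $\Phi$ of $G_0$ by
\[
\Phi(g)=u^{-1}gu\quad(g\in N),\qquad\Phi(b)=yb^{-2}.
\]
It is the composition of two maps. The first acts on $N$ by conjugation by $u^{-1}$ and sends $b$ to $yb^{-1}$; this is an automorphism. The second fixes $N$ and sends $b$ to $b^2$; this is injective. So $\Phi$ is injective, with image $N*\langle b^2\rangle$.

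The presentation of $\Gamma$ above is that of the HNN extension
\[
\langle G_0,u\mid u^{-1}gu=\Phi(g)\text{ for }g\in G_0\rangle .
\]
Hence $G_0$ embeds in $\Gamma$, and
\[
u^{-1}G_0u=N*\langle b^2\rangle .
\]
The group $N$ is non-trivial because the lattice $H'$ is not cyclic. For $g\in N\setminus\{1\}$, the normal form in a free product shows that no positive power of $gb$ lies in $N*\langle b^2\rangle$. So $u^{-1}G_0u$ has infinite index in $G_0$.

\textbf{Removing torsion.} Add to $V$ an orthogonal summand $k^{d-4}$ carrying the sum of squares, and let $\Gamma$ act trivially on it. Then $\Gamma$ lies in the arithmetic lattice stabilizing $L\oplus\mathcal O^{d-4}$. By Selberg's lemma, this lattice has a torsion-free normal subgroup $\Delta$ of finite index $m$. Put
\[
G=G_0\cap\Delta,\qquad t=u^{-m}\in\Delta .
\]
The group $G$ has finite index in $G_0$, and $tGt^{-1}\subset G\cap u^{-1}G_0u$. So $tGt^{-1}$ has infinite index in $G$.

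The group $H'\cap\Delta$ is the fundamental group of an orientable hyperbolic $3$-manifold of finite volume. Its normal subgroup $N\cap\Delta$ is finitely generated, with infinite cyclic quotient. By Stallings' theorem~\cite{Sta}, $N\cap\Delta$ is the fundamental group of a fiber. It is thus a closed surface group of genus at least two when $\lambda=\varphi$, and a non-abelian free group when $\lambda=1$. By the Kurosh subgroup theorem, the finite-index normal subgroup $G$ of $N*\langle b\rangle$ is a free product of finitely many conjugates of $N\cap\Delta$ and a free group of finite rank. So $G$ is finitely presented, non-elementary, and of the stated isomorphism type.

When $\lambda=1$, the lattice $\Delta$ contains the parabolic elements of $H'\cap\Delta$, so it is non-uniform. When $\lambda=\varphi$, it is cocompact by Section~\ref{sub:arith}, and $G$ and $t$ lie in the convex cocompact group $\Gamma\cap\Delta$. This group is the fundamental group of a finite graph of groups whose vertex groups are free groups or closed hyperbolic $3$-manifold groups, and whose edge groups are free. Its cohomological dimension is therefore at most $3$, so it has infinite index in $\Delta$ and infinite covolume.
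\end{proof}

\begin{remark}
By Matsuzaki--Yabuki~\cite{MY}, the groups $G$ are of convergence type. Also, $G$ and $tGt^{-1}$ have the same image in every finite quotient of $\Delta$, so neither is separable in $\Delta$. For earlier non-separable subgroups of arithmetic hyperbolic $4$-manifold groups, see Sun~\cite{Sun}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, \emph{Tameness of hyperbolic 3-manifolds}, arXiv:math/0405568.

\bibitem{ALR} I.~Agol, D.~D.~Long, and A.~W.~Reid, \emph{The Bianchi groups are separable on geometrically finite subgroups}, Ann. of Math. (2) \textbf{153} (2001), 599--621.

\bibitem{BC} M.~Baker and D.~Cooper, \emph{A combination theorem for convex hyperbolic manifolds, with applications to surfaces in 3-manifolds}, J. Topol. \textbf{1} (2008), 603--642.

\bibitem{BR} O.~Baker and T.~R.~Riley, \emph{Cannon--Thurston maps do not always exist}, Forum Math. Sigma \textbf{1} (2013), e3.

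\bibitem{BNS} R.~Bieri, W.~D.~Neumann, and R.~Strebel, \emph{A geometric invariant of discrete groups}, Invent. Math. \textbf{90} (1987), 451--477.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics, vol.~231, Springer, 2005.

\bibitem{BM} B.~H.~Bowditch and G.~Mess, \emph{A 4-dimensional Kleinian group}, Trans. Amer. Math. Soc. \textbf{344} (1994), 391--405.

\bibitem{CG} D.~Calegari and D.~Gabai, \emph{Shrinkwrapping and the taming of hyperbolic 3-manifolds}, J. Amer. Math. Soc. \textbf{19} (2006), 385--446.

\bibitem{DH} M.~Desgroseilliers and F.~Haglund, \emph{On some convex cocompact groups in real hyperbolic space}, Geom. Topol. \textbf{17} (2013), 2431--2484.

\bibitem{FJR} S.~Friedl, A.~Juh\'asz, and J.~Rasmussen, \emph{The decategorification of sutured Floer homology}, J. Topol. \textbf{4} (2011), 431--478.

\bibitem{Git} R.~Gitik, \emph{Ping-pong on negatively curved groups}, J. Algebra \textbf{217} (1999), 65--72.

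\bibitem{JMP} T.~J{\o}rgensen, A.~Marden, and C.~Pommerenke, \emph{Two examples of covering surfaces}, Riemann surfaces and related topics, Ann. of Math. Stud., vol.~97, Princeton Univ. Press, 1981, 305--317.

\bibitem{Kap} M.~Kapovich, \emph{Kleinian groups in higher dimensions}, Geometry and dynamics of groups and spaces, Progr. Math., vol.~265, Birkh\"auser, 2008, 487--564.

\bibitem{KP} M.~Kapovich and L.~Potyagailo, \emph{On the absence of Ahlfors' finiteness theorem for Kleinian groups in dimension three}, Topology Appl. \textbf{40} (1991), 83--91.

\bibitem{KPV} M.~Kapovich, L.~Potyagailo, and E.~Vinberg, \emph{Noncoherence of some lattices in $\mathrm{Isom}(\mathbb H^n)$}, Geom. Topol. Monogr. \textbf{14} (2008), 335--351.

\bibitem{LR} D.~D.~Long and A.~W.~Reid, \emph{Subgroup separability and virtual retractions of groups}, Topology \textbf{47} (2008), 137--159.

\bibitem{MY} K.~Matsuzaki and Y.~Yabuki, \emph{The Patterson--Sullivan measure and proper conjugation for Kleinian groups of divergence type}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 657--665.

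\bibitem{Neu} W.~D.~Neumann, \emph{Normal subgroups with infinite cyclic quotient}, Math. Sci. \textbf{4} (1979), 143--148.

\bibitem{OP} K.~Ohshika and L.~Potyagailo, \emph{Self-embeddings of Kleinian groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{31} (1998), 329--343.

\bibitem{Ray} R.~Ray, \emph{A real hyperbolic convex cocompact group with a free subgroup without Cannon--Thurston map and another free subgroup with proper conjugation}, arXiv:2612.12693.

\bibitem{Scott} P.~Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. (2) \textbf{17} (1978), 555--565.

\bibitem{Sta} J.~Stallings, \emph{On fibering certain 3-manifolds}, Topology of 3-manifolds and related topics, Prentice-Hall, 1962, 95--100.

\bibitem{Sul} D.~Sullivan, \emph{Travaux de Thurston sur les groupes quasi-fuchsiens et les vari\'et\'es hyperboliques de dimension 3 fibr\'ees sur $S^1$}, S\'eminaire Bourbaki 1979/80, Lecture Notes in Math., vol.~842, Springer, 1981, 196--214.

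\bibitem{Sun} H.~Sun, \emph{Geometrically finite amalgamations of hyperbolic 3-manifold groups are not LERF}, Proc. Lond. Math. Soc. (3) \textbf{118} (2019), 257--283.

\bibitem{Vin} \`E.~B.~Vinberg, \emph{Discrete linear groups generated by reflections}, Math. USSR-Izv. \textbf{5} (1971), 1083--1119.

\bibitem{WZ} S.~Wang and Q.~Zhou, \emph{On the proper conjugation of Kleinian groups}, Geom. Dedicata \textbf{56} (1995), 145--154.

\end{thebibliography}

\end{document}
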